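\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\RR}{{\bf R}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\EE}{{\cal E}}
\newcommand{\GG}{{\cal G}}
\newcommand{\HH}{{\cal H}}
\newcommand{\OO}{{\cal O}}
\newcommand{\Rem}{{\cal R}}
\newcommand{\DD}{{\rm D}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Pf}{\noindent{\it Proof: \ }}
\newcommand{\QED}{\hfill$\diamondsuit$\medskip}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:}\ #2\par}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Crystallization of Josephson vortices for the\\ Lawrence--Doniach model in a parallel field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the ground state of the Lawrence--Doniach model in a strong magnetic field $H$ parallel to the layers. Let $r$ be the Josephson coupling, $\kappa$ the Ginzburg--Landau parameter and $p$ the layer spacing. Suppose that $r\kappa^2/H^2p^2$ is below a constant which depends only on an upper bound for $p$. Then the energy per unit area has a unique minimizer, up to symmetries, among configurations of all periods and all fluxes. It is the staggered lattice of Bulaevski\u\i\ \& Clem below the upper critical field, and the normal state otherwise. For small $r$ and $p$ the constant can be taken to be $5/8$, and cannot be taken to be $12$. We deduce that minimizers in large finite samples are locally close to the staggered lattice outside a set whose area is of the order of the perimeter.
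\end{abstract}

\section{Introduction}

This paper concerns the arrangement of vortices in a layered superconductor placed in a field parallel to its layers. Alama, Berlinsky \& Bronsard \cite{ABB} proved that a staggered lattice is at least as good as every configuration with a given period cell, once the interlayer coupling falls below a threshold which depends on that cell. Here we keep the coupling fixed, and compare the lattice with all cells at once.

\medskip
\noindent{\bf The Lawrence--Doniach model.}\
We use the model of \cite{LD} in the units of \cite{ABB}. The plane $z=z_n:=np$ carries a complex order parameter $\psi_n(x)$. The vector potential is $\vec A=(A_x,A_z)(x,z)$, the local field is $h=\partial_zA_x-\partial_xA_z$, and the applied field is $H>0$. Up to a constant factor, the free energy is
\begin{align}
\GG={}&p\sum_n\int\Big[\frac1{\kappa^2}\big|\psi_n'-iA_x\psi_n\big|^2+\frac12(1-|\psi_n|^2)^2\Big]dx\nonumber\\
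&+\frac{rp}2\sum_n\int\Big|\psi_n-\psi_{n-1}e^{i\int_{z_{n-1}}^{z_n}A_z\,dz}\Big|^2dx+\frac1{\kappa^2}\iint(h-H)^2\,dx\,dz,\label{G}
\end{align}
where $\kappa,p,r>0$. Throughout, we write
$$K:=\frac{\kappa^2}{H^2p^2},\qquad \eps:=rK=\frac{r\kappa^2}{H^2p^2}.$$

\noindent{\bf Results.}\
Theorem~4.1 of \cite{ABB} associates to each cell, and each choice of winding numbers, a number $\hat r>0$. For $r<\hat r$, no configuration in that class has less energy per unit area than the staggered lattice of period $2\pi/Hp$. As $\hat r$ depends on the cell, this does not identify the ground state for any fixed $r>0$.

We identify it for all $r$, $\kappa$, $H$ and $p\le p_0$ such that $\eps\le\eps_0(p_0)$. Neither $r$ nor $1/\kappa$ has to be small. Whenever superconductivity survives, the unique minimizer is a lattice with one vortex per period in each gap, the rows in adjacent gaps being offset by half a period. This remains true right up to the upper critical field. The excess energy of any competitor controls its local distance from the lattice, with a constant independent of the cell. (See Theorem~\ref{main}.)

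The optimal period is $2\pi/Bp$, with a mean field $B$ strictly less than $H$. In particular, the statement in \cite{ABB} is false if $\hat r$ is required to be independent of the cell. It does hold uniformly over the cells whose mean field is $H$. (See Corollary~\ref{flux}.)

In the London regime of small $r$ and $p$, a second argument gives the explicit range $\eps\le5/8$, and the conclusion fails for $\eps=12$. (See Theorem~\ref{london} and Proposition~\ref{fail}.) Thus the hypothesis on $\eps$ is optimal up to the value of the constant. We do not find the best constant.

\medskip
\noindent{\bf Physical background.}\
The staggered lattice was proposed by Bulaevski\u\i\ \& Clem \cite{BC}. A competing picture, in which the vortices line up in ``vortex planes'', is due to Theodorakis \cite{Th} and Kuplevakhsky \cite{Ku}. Vortex planes do minimize the energy in a sample of fixed size as $r\to0$, apart from exceptional fields \cite{ABB1}. Corollary~\ref{finite} shows that the lattice prevails when $r$ is fixed and the sample is large.

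Koshelev \cite{Ko} compared Bravais lattices numerically in the London approximation, which describes the most anisotropic cuprates; see also the review \cite{KD}. In our notation his reduced field is $\sqrt{2/\eps}$. He finds that the staggered lattice gives way to a sheared one below the value $1.33$, that is, for $\eps$ above about $1.13$. Our range $\eps\le5/8$ contains all reduced fields above $1.79$.

On the rigorous side, Alama, Bronsard \& Sandier \cite{ABS,ABS2} obtained the asymptotic energy of periodic minimizers as $p\to0$ and $\kappa\to\infty$, in parallel, perpendicular and oblique fields. We know of no earlier theorem which identifies the ground state lattice at fixed values of the parameters.

\medskip
\noindent{\bf Methods.}\
We regard $x$ as time, so that (\ref{G}) becomes the action of an infinite Hamiltonian chain indexed by $n$. We then construct a subsolution of its Hamilton--Jacobi equation which is exact along the lattice. This is the classical method of calibrations, in the form used in weak KAM theory \cite{FS,Be}. Calibrations of a different kind appear in the computer-assisted work on planar Coulomb crystals announced by Muratov \& Simon \cite{MS}.

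The main difficulty is that a long stack has arbitrarily soft shear modes, so that the lattice is not uniformly non-degenerate. We therefore measure the distance from the lattice only between adjacent gaps, and show that all first order errors telescope (Lemma~\ref{taylor}). A second difficulty is that the shear stiffness vanishes at the upper critical field. To deal with this we treat the quadratic part of the energy exactly, using the Mathieu equation which Klemm, Luther \& Beasley \cite{KLB} used to compute that field. The explicit range comes from Kantorovich duality for the monotone rearrangement (see \cite{V}).

\medskip
Section~2 contains the statements. Sections~3 and~4 set up the calibration method. Theorem~\ref{main} is proved in sections~5 and~6, and the London regime is treated in section~7. Section~8 deals with finite samples and with prescribed flux.

\section{Variational formulation}

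A configuration $U=(\psi_n,\vec A)$ has $\psi_n\in H^1_{loc}(\RR)$ and $\vec A\in H^1_{loc}(\RR^2;\RR^2)$. Let $\Pi$ be the cell spanned by $(2q,0)$ and $(s,Np)$. We call $U$ {\it periodic} with cell $\Pi$ if each of these two translations changes $U$ by a gauge transformation, and the flux through $\Pi$ lies in $2\pi\ZZ$. These are the 't~Hooft conditions of \cite[section~2]{ABB}. The cell and the flux are arbitrary.

We write $\EE(U)$ for the energy (\ref{G}) in one cell divided by the area of the cell. For a gauge invariant quantity $g_n(x)$ we put
$$\av{g_0}:=\frac1{2qN}\sum_{n=1}^N\int_0^{2q}g_n\,dx .$$
This average is invariant under shifts of $n$, and vanishes on $x$-derivatives of such quantities. Let
$$J_n:=\psi_n\overline{\psi_{n-1}}\,e^{-i\int_{z_{n-1}}^{z_n}A_z\,dz}.$$

We say that {\it crystallization holds} at $(r,\kappa,p,H)$ if there exist $B\in(0,H)$, $c>0$ and a periodic configuration $U_*$ without zeros, with $N=1$, $s=q=\pi/Bp$ and flux $2\pi$, which have the following two properties.
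\begin{enumerate}
\item[(i)] Every periodic $U$, with any cell, satisfies
\begin{equation}\label{cryst}
\EE(U)\ge\EE(U_*)+c\av{d_0^2}.
\end{equation}
Here $d_n(x)$ is the distance from $(J_n(x),J_{n+1}(x))$ to the closed curve in ${\bf C}^2$ traced by the corresponding pair for $U_*$.
\item[(ii)] If $\EE(U)=\EE(U_*)$, then $U$ is gauge equivalent to an $x$-translate of $U_*$.
\end{enumerate}

Let $-\lambda(\eps)$ be the lowest eigenvalue of $-d^2/dt^2-\eps\cos t$ on $2\pi$-periodic functions, so that $\lambda=\eps^2/2+O(\eps^4)$. Put
$$\mu:=K-\eps+\lambda(\eps)=K(1-r)+\lambda(\eps).$$

\begin{thm}\label{main}
For every $p_0$ there exists $\eps_0>0$ such that the following holds whenever $p\le p_0$ and $\eps\le\eps_0$.
\begin{enumerate}
\item[(a)] If $\mu\le0$, then $\EE(U)\ge\frac12$ for every periodic $U$, with equality only for the normal state $\psi_n\equiv0$, $h\equiv H$.
\item[(b)] If $\mu>0$, then crystallization holds. Moreover, with
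\begin{equation}\label{rho}
\rho:=\frac{\mu}{K-p^2\eps^2/4},\qquad P^2:=\rho p^2,
\end{equation}
the lattice $U_*$ satisfies, after a translation,
\begin{align*}
|\psi_n|^2&=\rho\,(1+O(\eps^2)),\\
h/H&=1-\tfrac12P^2\eps\,\big(\cos(Bpx+n\pi)+O(\eps)\big),\qquad z_{n-1}<z<z_n,\\
B/H&=1-\tfrac18P^2(4+P^2)\,\eps^2\,(1+O(\eps)),\\
\EE(U_*)&=\frac12-\frac{\rho\mu}{2K}\,(1+O(\eps^3)).
\end{align*}
The implied constants depend only on $p_0$.
\end{enumerate}
\end{thm}

If $r\le1$ we are always in case (b). If $r$ is slightly larger than $1$, then $\mu$ changes sign within the range of the theorem, at the upper critical field of \cite{KLB}.

\begin{thm}\label{london}
There exists $r_0>0$ such that crystallization holds whenever $r\le r_0$, $p\le r_0$ and $\eps\le5/8$.
\end{thm}

\begin{prop}\label{fail}
Crystallization fails if $r\le1/100$ and $12\le\eps\le1/(100p^2)$.
\end{prop}

\section{Fixing a gauge}

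Multiply $\psi_n$ by $e^{-i\Lambda_n}$, where $\Lambda_n(x)=\int_0^xA_x(x',z_n)\,dx'$, and put
$$\chi_n=\Lambda_n-\Lambda_{n-1}-\int_{z_{n-1}}^{z_n}A_z\,dz .$$
Then $J_n=\psi_n\overline{\psi_{n-1}}e^{i\chi_n}$, and $\chi_n'=\int_{z_{n-1}}^{z_n}h\,dz$ by Stokes' Theorem. Conversely, any $(\psi_n,\chi_n)$ arises in this way from a configuration with $h=\chi_n'/p$ in the $n$th gap.

Each $\psi_n$ is a complex function of a single real variable. Hence, for each cell, the periodic configurations without zeros are dense in $H^1$. For these we write
$$\psi_n=\sqrt\rho\,f_ne^{i\phi_n},\qquad \theta_n=\phi_n-\phi_{n-1}+\chi_n,\qquad u_n=f_n-1,\qquad P^2=\rho p^2 .$$
The constant $\rho$ is given by (\ref{rho}) in the proof of Theorem~\ref{main}(b), and is $1$ elsewhere. Let a dot denote differentiation in $\tau=Hpx$. Applying the Cauchy--Schwarz inequality to the field energy in each gap, we obtain
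\begin{equation}\label{L}
K\EE(U)\ge\rho\av{L},\qquad L=\dot f_0^2+f_0^2\dot\phi_0^2+P^{-2}(\dot\chi_0-1)^2+V,
\end{equation}
where
$$V=\frac K{2\rho}(1-\rho f_0^2)^2+\eps f_0^2-\eps f_0f_{-1}\cos\theta_0 .$$
Equality holds exactly when $h$ is independent of $z$ in each gap.

\medskip
\noindent{\bf Densities.}\
A {\it density} is a sum $g=\sum_{k\ge1}g_k$, where $g_k$ is a smooth function of $(f_j,\theta_j)_{|j|\le k}$ which is $2\pi$-periodic in each $\theta_j$. We require $g_k$ and its derivatives to decay exponentially in $k$ when all $f_j$ stay in a compact subset of $(0,\infty)$. We call $g$ even or odd according to its parity under $(\theta_j)\mapsto(-\theta_j)$.

Let $g^{(n)}$ be $g$ with all indices increased by $n$. For any one variable $w$, put $\DD_wg=\sum_n\partial_wg^{(n)}$. We write $g\simeq\hat g$ if $g-\hat g$ is a convergent sum of terms of the form $b^{(n)}-b$. In that case $\av g=\av{\hat g}$ and $\DD g=\DD\hat g$.

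For sequences of momenta $\varpi=(\xi_n,\eta_n)$ and $\hat\varpi=(\hat\xi_n,\hat\eta_n)$, define
\begin{gather*}
\Gamma(\varpi,\hat\varpi)=\xi_0\hat\xi_0+f_0^{-2}(\eta_0-\eta_1)(\hat\eta_0-\hat\eta_1)+P^2\eta_0\hat\eta_0,\\
\HH=\eta_0+\tfrac12\Gamma(\varpi,\varpi)-\tfrac12V .
\end{gather*}
The momenta $\varpi[S]$ of a density $S$ are $\xi_n[S]=\DD_{f_n}S$ and $\eta_n[S]=\DD_{\theta_n}S$. We abbreviate $\Gamma(\varpi[S],\varpi[\hat S])$ to $\Gamma(S,\hat S)$, and set
$$W[S]:=V-2\eta_0[S]-\Gamma(S,S).$$
Note that $\eta_0[S]\simeq\partial S$, where $\partial:=\sum_j\partial_{\theta_j}$, and that $W[S]$ is even if $S$ is odd.

With $(\xi_n,\eta_n)=\varpi[S]$ we have
$$0=\av{\dot S}=\av{\xi_0\dot f_0+(\eta_0-\eta_1)\dot\phi_0+\eta_0\dot\chi_0}.$$
Subtracting twice this from $\av L$ gives the basic identity
\begin{equation}\label{squares}
\av L=\Big\langle(\dot f_0-\xi_0)^2+\frac{(f_0^2\dot\phi_0-\eta_0+\eta_1)^2}{f_0^2}+\frac{(\dot\chi_0-1-P^2\eta_0)^2}{P^2}+W[S]\Big\rangle .
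\end{equation}

\medskip
\noindent{\bf Staggered orbits.}\
Hamilton's equations are
$$\dot f_n=\DD_{\xi_n}\HH,\quad\dot\theta_n=\DD_{\eta_n}\HH,\quad\dot\xi_n=-\DD_{f_n}\HH,\quad\dot\eta_n=-\DD_{\theta_n}\HH .$$
Since $\DD^2S$ is symmetric, they keep their form under the substitution $\varpi=\varpi[S]+\hat\varpi$, with
\begin{equation}\label{shift}
\HH=-\tfrac12W[S]+\hat\eta_0+\Gamma(\varpi[S],\hat\varpi)+\tfrac12\Gamma(\hat\varpi,\hat\varpi).
\end{equation}
We look for solutions $(f_n,\theta_n,\xi_n,\eta_n)=(F,\Theta,\xi_*,\eta_*)(\omega\tau+n\pi)$. With the notation $\tilde g(t)=g(t+\pi)$, the equations read
\begin{align}
\omega F'&=\xi_*,\label{o1}\\
\omega\xi_*'&=F^{-3}(\eta_*-\tilde\eta_*)^2+KF(\rho F^2-1)+\eps F-\tfrac\eps2\tilde F(\cos\Theta+\cos\tilde\Theta),\label{o2}\\
\omega\Theta'&=1+P^2\eta_*+(F^{-2}+\tilde F^{-2})(\eta_*-\tilde\eta_*),\label{o3}\\
\omega\eta_*'&=\tfrac\eps2F\tilde F\sin\Theta .\label{o4}
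\end{align}
Write $F=1+Y$ and $\Theta=t+\vartheta$. A {\it staggered orbit} is a solution in which $Y,\eta_*$ are even, $\vartheta,\xi_*$ are odd, all four are $2\pi$-periodic, $\omega>0$, $|Y|\le\frac18$, $\Theta'>0$, and
\begin{equation}\label{o5}
\int_0^{2\pi}(\xi_*F'+\eta_*\Theta')\,dt=0 .
\end{equation}
This last condition selects the period.

A staggered orbit defines a configuration $U_*$ through $f_n^2\dot\phi_n=\eta_n-\eta_{n+1}$ and $\dot\chi_n=1+P^2\eta_n$. Let a bar denote the mean over a period. Averaging (\ref{o3}), first as it stands and then after multiplication by $\eta_*$, gives
\begin{equation}\label{virial}
\omega=1+P^2\bar\eta_*,\qquad \bar\eta_*=-\overline{\xi_*^2+F^{-2}(\eta_*-\tilde\eta_*)^2+P^2\eta_*^2}<0 .
\end{equation}
So $U_*$ has mean field $B=\omega H<H$. It is periodic with $N=1$, $s=q=\pi/Bp$, and its flux is $2\pi$.

Let $\gamma(t)$ be the point with coordinates $f_n=F(t+n\pi)$, $\theta_n=\Theta(t+n\pi)$. Increasing all indices by one turns $\gamma(t)$ into $\gamma(t+\pi)$. Hence, for every density $S$,
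\begin{equation}\label{exact}
\int_0^{2\pi}\big(\xi_0[S]F'+\eta_0[S]\Theta'\big)\,dt=\int_0^{2\pi}\frac d{dt}S(\gamma(t))\,dt=0 .
\end{equation}
This identity does not use the equations of motion.

\section{A criterion for minimality}

Fix a staggered orbit. We give each gap its own clock $t_n$, and measure the deviation from the orbit by
$$t_n=\Theta^{-1}(\theta_n),\qquad y_n=f_n-F(t_n),\qquad v_n=f_n^2-F(t_n)^2,$$
and by $\delta_n\in(-\pi,\pi]$, where $\delta_n\equiv t_{n+1}-t_n-\pi$ (mod $2\pi$). Note that $|y_n|+y_n^2\le3|v_n|$. The curve $\gamma$ is the set where all $v_n$ and $\delta_n$ vanish. We say that $S$ {\it matches} the orbit if $(\xi_0[S],\eta_0[S])=(\xi_*(t),\eta_*(t))$ at $\gamma(t)$ for all $t$.

\begin{lem}\label{criterion}
Let $S$ match a staggered orbit.
\begin{enumerate}
\item[(a)] $\DD W[S]=0$ on $\gamma$.
\item[(b)] Suppose there exists $c>0$ such that
$$\av{W[S]}\ge\av{W[S]}_{U_*}+c\av{v_0^2+\delta_0^2}$$
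for all periodic configurations without zeros. Then crystallization holds.
\end{enumerate}
\end{lem}

\Pf In (\ref{shift}) we have $\hat\varpi=0$ along the orbit. The equations for $\hat\varpi$ then give (a).

The three squares in (\ref{squares}) vanish for $U_*$. Also
$$d_0\le C\big(|v_{-1}|+|v_0|+|v_1|+|\delta_{-1}|+|\delta_0|\big).$$
So (\ref{L}) and (\ref{squares}) give (\ref{cryst}) when $U$ has no zeros, and in general by density.

If $\EE(U)=\EE(U_*)$ then $d_n\equiv0$, and so $U$ has no zeros. It follows that $v_n\equiv\delta_n\equiv0$, that the squares in (\ref{squares}) vanish, and that (\ref{L}) is an equality. Thus $(f,\theta)=\gamma(t_0(\tau))$ and $\dot\theta_0=\omega\Theta'(t_0)$, whence $\dot t_0=\omega$. The quantities $f_n$, $e^{i\theta_n}$, $\dot\phi_n$ and $h$ are therefore those of a translate of $U_*$. They determine $U$ up to gauge. \QED

Matching densities are easy to construct. Fix a smooth function $\zeta$ supported in $(\frac12,\frac32)$ and equal to $1$ on $[\frac34,\frac54]$. If $g$ depends on finitely many variables, let $[g]$ be its product with $\zeta(f_j)$ for each $j$ such that $g$ involves $f_j$, $\theta_j$ or $\theta_{j+1}$. Suppose that $\xi$ is odd, $\eta$ is even, and $\int_0^{2\pi}(\xi F'+\eta\Theta')=0$. Then
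\begin{equation}\label{match}
S_{\xi,\eta}:=\big[\sigma(t_0)+\xi(t_0)y_0\big],\qquad \sigma(t):=\int_0^t(\xi F'+\eta\Theta'),
\end{equation}
is an odd density. At $\gamma(t)$ its momenta of index $0$ are $(\xi(t),\eta(t))$.

The next lemma is the source of the uniformity in the cell.

\begin{lem}\label{taylor}
Let $R=\sum R_k$ be a density, with each $R_k$ even, such that $\DD R=0$ on $\gamma$. Suppose that, in the coordinates $(y_j,t_j)$,
\begin{gather}
\|R_k(0,\cdot)\|_{C^2}\le M_0e^{-ck},\qquad \|\partial_yR_k(0,\cdot)\|_{C^1}\le M_1e^{-ck},\label{T1}\\
\big|R_k(y,t)-R_k(0,t)-\partial_yR_k(0,t)\cdot y\big|\le M_2e^{-ck}\sum_{|j|\le k}v_j^2 .\label{T2}
\end{gather}
Then every periodic configuration without zeros satisfies
$$\big|\av R-\av R_{U_*}\big|\le C\Big(M_0\av{\delta_0^2}+M_1\av{\delta_0^2}^{1/2}\av{v_0^2}^{1/2}+M_2\av{v_0^2}\Big),$$
where $C$ depends only on $c$.
\end{lem}

\Pf For $|j|\le k$ put
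$$g_{kj}(t)=(\partial_{t_j}R_k)(\gamma(t-j\pi)),\qquad l_{kj}(t)=(\partial_{y_j}R_k)(\gamma(t-j\pi)).$$
The hypothesis $\DD R=0$ says that $\sum_{k,j}g_{kj}=\sum_{k,j}l_{kj}=0$. Since $R_k$ is even, $g_{kj}$ is odd, and so $G_{kj}(t)=\int_0^tg_{kj}$ is $2\pi$-periodic. By the chain rule there are constants $c_k$ such that
$$R_k(\gamma(t))=c_k+\sum_jG_{kj}(t+j\pi).$$

Modulo $2\pi$, each $t_j$ with $|j|\le k$ differs from $t_0+j\pi$ by at most $\Delta_k:=\sum_{|i|\le k}|\delta_i|$. The functions $R_k(0,t)$ and $c_k+\sum_jG_{kj}(t_j)$ agree to first order at $\gamma(t_0)$. Likewise $\partial_{y_j}R_k(0,t)$ and $l_{kj}(t_j)$ agree there. Hence
\begin{multline*}
\Big|R_k-c_k-\sum_j\big(G_{kj}(t_j)+l_{kj}(t_j)y_j\big)\Big|\\
\le Ck^2e^{-ck}\Big(M_0\Delta_k^2+M_1\Delta_k\sum_{|j|\le k}|v_j|+M_2\sum_{|j|\le k}v_j^2\Big).
\end{multline*}
Now average. By shift invariance, $(t_j,y_j)$ may be replaced by $(t_0,y_0)$ in each term $G_{kj}(t_j)+l_{kj}(t_j)y_j$. These terms then cancel when summed over $k$ and $j$. This proves the estimate with $\sum c_k$ in place of $\av R_{U_*}$. Applying it to $U_*$ shows that the two constants are equal. \QED

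\section{Perturbation theory}

In this section and the next, $p\le p_0$. The constants $c,C>0$ depend only on $p_0$, and $\eps_0$ is decreased whenever necessary.

\medskip
\noindent{\bf The quadratic part.}\
Consider the equation $m=-\eps\sin t-\int_0^t(m^2-\overline{m^2})$ for odd periodic functions. We solve it by contraction in the Banach algebra normed by $\sum e^{|k|}|\hat m_k|$, where $\hat m_k$ are the Fourier coefficients. In that norm,
$$m=\sum_{k\ge1}m_k\sin kt=-\eps\sin t+\tfrac14\eps^2\sin2t+O(\eps^3).$$
The function $\exp\int m$ is a positive eigenfunction of the Mathieu operator. Therefore $\overline{m^2}=\lambda$, and
\begin{equation}\label{riccati}
m'+m^2=\lambda-\eps\cos t .
\end{equation}

\begin{lem}\label{mathieu}
The density $S_1=\frac12\sum_{k\ge1}m_kf_0f_k\sin(\theta_1+\dots+\theta_k)$ satisfies
\begin{equation}\label{W1}
W[S_1]\simeq\frac K{2\rho}+\frac{K\rho}2f_0^4-\mu f_0^2-P^2\eta_0[S_1]^2 .
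\end{equation}
\end{lem}

\Pf Let $\Psi_n=f_ne^{i\phi_n}$, and let $T$ be the unitary shift $(T\Psi)_n=e^{i\chi_{n+1}}\Psi_{n+1}$. For a real function $g=\sum\hat g_ke^{ikt}$ put
$$g(T)=\sum\hat g_kT^k,\qquad I_g={\rm Re}\,\overline{\Psi_0}\,(g(T)\Psi)_0 .$$
Then $S_1\simeq\frac12I_m$, and $2\eta_0[S_1]\simeq\partial I_m=I_{m'}$. Since $m(T)$ is symmetric, the gradient of $\sum_nS_1^{(n)}$ with respect to $\Psi$ is $m(T)\Psi$. Thus the momenta of $S_1$ satisfy
$$\xi_0^2+f_0^{-2}(\eta_0-\eta_1)^2=|(m(T)\Psi)_0|^2\simeq I_{m^2}.$$
By (\ref{riccati}), $I_{m'}+I_{m^2}\simeq\lambda f_0^2-\eps f_0f_{-1}\cos\theta_0$. Substituting into the definition of $W$ gives (\ref{W1}). \QED

\noindent{\it Proof of Theorem~\ref{main}(a):}\
Take $\rho=1$. Projecting each $\psi_n$ onto the closed unit disk does not increase any term of (\ref{G}), so we first suppose that $0<f_n\le1$. Since $\mu\le0$,
$$\tfrac K2f_0^4-\mu f_0^2\ge\tfrac12(K-\mu)f_0^4=\tfrac12(\eps-\lambda)f_0^4 .$$
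Moreover $\av{\eta_0[S_1]^2}\le C\eps^2\av{f_0^4}$. By (\ref{L}), (\ref{squares}), (\ref{W1}) and density, every periodic $U$ satisfies
$$K\EE(U)\ge\tfrac K2+\tfrac\eps4\av{\min(|\psi_0|,1)^4}.$$
If $\EE(U)=\frac12$ then $\psi_n\equiv0$, and then $h\equiv H$ by (\ref{G}). \QED

\noindent{\bf Averaging the field energy.}\
Until the end of section~6 we assume $\mu>0$, define $\rho$ by (\ref{rho}), and put $\nu=\min(\mu,1)$. Since $K>\eps-\lambda$, we have $K-p^2\eps^2/4\ge\eps/2$. Hence
\begin{equation}\label{Pnu}
0<\rho\le1,\qquad P\le p_0,\qquad P^2\eps\le C\nu,\qquad K\rho=\mu+\tfrac14P^2\eps^2 .
\end{equation}

We write $g\in\OO(M)$ if
$$|g_k|\le CMe^{-ck}\Big(1+\sum_{|j|\le k}f_j^4\Big)$$
everywhere, and the derivatives of $g_k$ of each order $\ell$ are bounded by $C_\ell Me^{-ck}$ where all $|u_j|\le\frac12$. We write $g\in\OO_1(M)$ if in addition each $g_k$ vanishes at $u=0$, and $g\in\OO_2(M)$ if its first derivatives vanish there too. The admissible remainders form the class
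$$\Rem:=\OO(\nu\eps^3)+\OO_1(\nu\eps^2)+\OO_2(\nu\eps).$$

We will use two observations repeatedly. First, inserting or removing the cutoff $[\,\cdot\,]$ in a term of class $\OO(M)$ makes an error in $\OO_2(M)$. Second, the three factors $\xi_0$, $\eta_0$ and $f_0^{-1}(\eta_0-\eta_1)$ which enter $\Gamma$ grow at most quadratically in $f$ for $S_1$, and are bounded for densities of the form $[g]$. Their products therefore obey the quartic bound above.

Define $a_n$ and $b_n$ by $a_n+ib_n=e^{i\theta_n}+e^{i\theta_{n+1}}$, and let $e_0=K/2\rho-\mu/2$.

\begin{lem}\label{normal}
There is an odd density $S^0$ such that
$$W[S^0]\simeq e_0+\frac\mu2(f_0^2-1)^2+R^0,\qquad R^0\in\Rem .$$
Its three factors in $\Gamma$ belong to $\OO(\eps)$, and
$$\xi_0[S^0]+\tfrac\eps2b_0,\quad \eta_0[S^0]+\tfrac\eps2\cos\theta_0\ \in\ \OO_1(\eps)+\OO(\eps^2).$$
\end{lem}

\Pf The leading term of $\eta_0[S_1]$ is $-\frac\eps2f_0f_{-1}\cos\theta_0$. Thus the last term of (\ref{W1}) begins with
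$$-\tfrac18P^2\eps^2f_0^2f_{-1}^2(1+\cos2\theta_0).$$
By the last relation in (\ref{Pnu}),
$$\frac{K\rho}2f_0^4-\mu f_0^2-\frac{P^2\eps^2}8f_0^2f_{-1}^2\simeq-\frac\mu2+\frac\mu2(f_0^2-1)^2+\frac{P^2\eps^2}{16}(f_0^2-f_{-1}^2)^2 ,$$
and the final term here belongs to $\OO_2(\nu\eps)$. Let
$$S_2=-\tfrac1{32}P^2\eps^2\,[f_0^2f_{-1}^2\sin2\theta_0].$$
Then $-2\eta_0[S_2]$ cancels the term in $\cos2\theta_0$, up to $\OO_2(\nu\eps)$.

What remains of $W[S_1+S_2]$ consists of terms in $\OO(P^2\eps^4)\subset\OO(\nu\eps^3)$, together with the terms of order $P^2\eps^3$ in $-P^2\eta_0[S_1]^2-2\Gamma(S_1,S_2)$. The latter may be evaluated at $u=0$, since the error lies in $\OO_1(P^2\eps^3)\subset\OO_1(\nu\eps^2)$. Each is the product of a first harmonic and a second harmonic, and so changes sign when all $\theta_j$ are increased by $\pi$. Their sum is therefore of the form $P^2\eps^3\sum_\beta c_\beta\cos(\beta\cdot\theta)$. This is a finite sum with bounded coefficients, over integer vectors $\beta$ for which $\sum_j\beta_j$ is odd, and in particular nonzero. Let
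$$S_3=\tfrac12P^2\eps^3\Big[\sum_\beta\frac{c_\beta\sin(\beta\cdot\theta)}{\sum_j\beta_j}\Big].$$
Then $-2\eta_0[S_3]\simeq-2\partial S_3$ cancels these terms up to $\Rem$. The terms of $\Gamma$ which involve $S_3$ belong to $\OO(P^2\eps^4)$.

We take $S^0=S_1+S_2+S_3$. The assertions about its momenta follow from $m_1=-\eps+O(\eps^3)$. \QED

\section{Vortex lattice solutions}

We first construct the lattice. Let $\|\cdot\|$ be the norm of $H^8(\RR/2\pi\ZZ)$, which is an algebra.

\begin{prop}\label{orbit}
There is a staggered orbit with $|\omega-1|+\|\vartheta\|\le C\eps$ such that the functions $\hat\xi=\xi_*-\xi_0[S^0](\gamma)$ and $\hat\eta=\eta_*-\eta_0[S^0](\gamma)$ satisfy
$$\|Y\|\le C\eps^2,\qquad \mu\|Y\|_{H^7}+\|\hat\xi\|\le C\nu\eps^2,\qquad\|\hat\eta\|\le C\nu\eps^3 .$$
\end{prop}

\Pf Let ${\cal K}$ be the set of quadruples $(Y,\hat\xi,\vartheta,\hat\eta)$, with the required parities, for which
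$$\sqrt{\mu/\nu}\,\|Y\|\le\eps^{3/2},\quad\|\hat\xi\|\le\nu\eps^{3/2},\quad\|\vartheta\|\le\eps^{3/4},\quad\|\hat\eta\|\le\nu\eps^{9/4}.$$
We write Hamilton's equations using (\ref{shift}) with $S=S^0$, and apply Lemma~\ref{normal}. They take the form
\begin{equation}\label{sys}
\omega Y'=\hat\xi+G_1,\quad\omega\hat\xi'=2\mu Y+G_2,\quad\omega(1+\vartheta')=1+G_3,\quad\omega\hat\eta'=G_4 .
\end{equation}
Here $G_1=\xi_0[S^0]$, and $G_2$ is the sum of $\mu(3Y^2+Y^3)+\frac12\DD_{f_0}R^0$ and of terms containing $\hat\varpi$. Similarly, $G_4$ is the sum of $\frac12\DD_{\theta_0}R^0$ and of terms containing $\hat\varpi$. The $G_i$ do not involve $\omega$. The functions $G_1,G_4$ are odd, and $G_2,G_3$ are even.

Along $\gamma$ we have $\|b_0\|\le C\|\vartheta\|$. Therefore, on ${\cal K}$,
\begin{align*}
\|G_1\|&\le C\eps\,(\eps+\|Y\|+\|\vartheta\|)\le C\eps^{7/4},\\
\|G_2\|&\le C\big(\mu\|Y\|^2+\nu\eps^2+\nu\eps\|Y\|+\eps\|\hat\xi\|+\eps\|\hat\eta\|\big)\le C\nu\eps^2,\\
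\|G_3\|&\le C\eps,\\
\|G_4\|&\le C\big(\nu\eps^3+\nu\eps^2\|Y\|+\nu\eps\|Y\|^2+\eps\|\hat\xi\|+\eps\|\hat\eta\|\big)\le C\nu\eps^{5/2}.
\end{align*}
By (\ref{exact}), condition (\ref{o5}) is equivalent to
\begin{equation}\label{mean}
\overline{\hat\eta}=-\overline{\hat\xi Y'+\hat\eta\vartheta'},
\end{equation}
whose right side is $O(\nu\eps^3)$ on ${\cal K}$.

Given a point of ${\cal K}$, freeze the $G_i$ and the right side of (\ref{mean}). Put $\omega=1+\overline{G_3}$, and solve the resulting linear system (\ref{sys}), (\ref{mean}). The first two equations give the Fourier coefficients
$$Y_k=-\frac{G_{2,k}+i\omega kG_{1,k}}{2\mu+\omega^2k^2},\qquad \hat\xi_k=-\frac{2\mu G_{1,k}+i\omega kG_{2,k}}{2\mu+\omega^2k^2}.$$
Note that $G_{1,0}=0$. Treating the cases $\mu\le1$ and $\mu\ge1$ separately, we find
$$\sqrt{\mu/\nu}\,\|Y\|+\nu^{-1}\|\hat\xi\|\le C\big(\|G_1\|+\nu^{-1}\|G_2\|\big).$$
The other two equations give $\|\vartheta\|\le C\eps$ and $\|\hat\eta\|\le C(\|G_4\|+\nu\eps^3)$. For small $\eps$ the solution thus belongs to ${\cal K}$. The map so defined is continuous and gains a derivative, so Schauder's theorem provides a fixed point.

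At the fixed point $\|\vartheta\|\le C\eps$, whence $\|G_1\|\le C\eps^2$. This gives the stated bounds on $\|Y\|$ and $\|\hat\xi\|$. It follows that $\|G_4\|\le C\nu\eps^3$, which gives the bound on $\|\hat\eta\|$. Finally, $2\mu Y=\omega\hat\xi'-G_2$. \QED

\noindent{\it Proof of Theorem~\ref{main}(b):}\
From here on, the bounds in the definition of $\OO(M)$ are required only for derivatives of order at most four. Proposition~\ref{orbit} controls more than enough derivatives of the orbit for this purpose.

\step1{The shear stiffness.}
Let $\alpha=\nu/8$ and
$$S_4=\alpha\big[\eps u_0b_0-\tfrac18\eps^2a_0b_0\big].$$
Then $\xi_0[S_4]-\alpha\eps b_0\in\OO_2(\nu\eps)$, and the other two factors in $\Gamma$ belong to $\OO_1(\nu\eps)+\OO(\nu\eps^2)$. Since $\partial b_0=a_0$ and $\partial a_0=-b_0$, we have, modulo $\Rem$,
\begin{gather*}
-2\eta_0[S_4]\simeq-2\alpha\eps u_0a_0+\tfrac14\alpha\eps^2(a_0^2-b_0^2),\\
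-2\Gamma(S^0,S_4)=\alpha\eps^2b_0^2,\qquad-\Gamma(S_4,S_4)=-\alpha^2\eps^2b_0^2 .
\end{gather*}
Replacing $u_0$ by $w=\frac12(f_0^2-1)$ costs a term in $\OO_2(\nu\eps)$. Therefore, with $X=(w,a_0,b_0)$,
\begin{equation}\label{WQ}
W[S^0+S_4]\simeq e_0+Q(X)\pmod\Rem,
\end{equation}
where $Q$ is the quadratic form
$$Q(w,a,b)=2\mu w^2-2\alpha\eps wa+\tfrac14\alpha\eps^2a^2+(\tfrac34\alpha-\alpha^2)\eps^2b^2 .$$
Since $2\alpha\eps|wa|\le8\alpha w^2+\frac18\alpha\eps^2a^2$ and $8\alpha\le\mu$,
\begin{equation}\label{coercive}
Q(w,a,b)\ge\mu w^2+\tfrac18\alpha\eps^2(a^2+b^2).
\end{equation}

\step2{Matching the orbit.}
Along $\gamma$ we have $\|a_n\|+\|b_n\|\le C\eps$ and $\|u_n\|\le C\eps^2$. So the functions $\xi=\hat\xi-\xi_0[S_4](\gamma)$ and $\eta=\hat\eta-\eta_0[S_4](\gamma)$ satisfy
$$\|\xi\|\le C\nu\eps^2,\qquad\|\eta\|\le C\nu\eps^3 .$$
By (\ref{o5}) and (\ref{exact}) we may form $S_5=S_{\xi,\eta}$ as in (\ref{match}). The odd density $S=S^0+S_4+S_5$ then matches the orbit.

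We have $\eta_0[S_5]\in\OO(\nu\eps^3)+\OO_1(\nu\eps^2)$. All three factors of $S_5$ in $\Gamma$ belong to $\OO(\nu\eps^2)$, while those of $S^0+S_4$ belong to $\OO(\eps)$. Hence (\ref{WQ}) also holds for $W[S]$.

\step3{The lower bound.}
Let $X_*=(w_*,a_*,b_*)$ be the value of $X$ at $\gamma(t_0)$, regarded as a function of $\theta_0$. By Proposition~\ref{orbit},
$$w_*\in\OO(\eps^2),\qquad\mu w_*\in\OO(\nu\eps^2),\qquad a_*,b_*\in\OO(\eps).$$
Expanding the quadratic form shows that $Q(X)-Q(X-X_*)\in\OO_1(\nu\eps^2)+\OO(\nu\eps^3)$. Thus
$$W[S]\simeq e_0+Q(X-X_*)+R,\qquad R\in\Rem .$$
The other terms are even, so we may replace each $R_k$ by its even part. Now
$$w-w_*=\tfrac12v_0,\qquad (a_0-a_*)+i(b_0-b_*)=e^{i\Theta(t_1)}-e^{i\Theta(t_0+\pi)} .$$
It follows from (\ref{coercive}) that
$$Q(X-X_*)\ge c\nu\,(v_0^2+\eps^2\delta_0^2).$$
Moreover $Q(X-X_*)$ vanishes to second order on $\gamma$. By Lemma~\ref{criterion}(a), $\DD R=0$ on $\gamma$.

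We claim that (\ref{T1}) and (\ref{T2}) hold with $M_i=C\nu\eps^{3-i}$. For (\ref{T1}), this follows from the definition of $\Rem$, because $\|Y\|\le C\eps^2$. If $|u_j|\le\frac12$ for all $|j|\le k$, then (\ref{T2}) is Taylor's formula. Otherwise $1+\sum f_j^4\le Ck\sum v_j^2$, and (\ref{T2}) follows from the quartic bound on $R_k$, after decreasing $c$.

Lemma~\ref{taylor} now gives
$$\av{W[S]}-\av{W[S]}_{U_*}\ge(c-C\eps)\,\nu\,\av{v_0^2+\eps^2\delta_0^2}.$$
For $\eps\le\eps_0$, crystallization follows from Lemma~\ref{criterion}(b).

\step4{The expansions.}
Lemma~\ref{normal} and Proposition~\ref{orbit} give $F=1+O(\eps^2)$, $\xi_*=O(\eps^2)$ and $\eta_*=-\frac\eps2\cos t+O(\eps^2)$. The formulas for $|\psi_n|$, $h$ and $B$ follow from $h=H(1+P^2\eta_n)$ and (\ref{virial}). Finally, (\ref{squares}) with $S=S^0$ shows that $\av L_{U_*}=e_0+O(\nu\eps^3)$. Inserting this in (\ref{L}) gives $\EE(U_*)$. \QED

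\section{The London regime}

In this section $\rho=1$ and $P=p$.

\medskip
\noindent{\it Proof of Theorem~\ref{london}:}\
By Theorem~\ref{main} we may assume that $\eps$ lies in the compact interval $[\eps_0(1),5/8]$. All estimates below are uniform on this interval. The symbol $o(1)$ refers to the limit $r,p\to0$, in which $K=\eps/r\to\infty$.

\step1{The limiting orbit.}
With $F=1$, $p=0$ and $\omega=1$, equations (\ref{o3})--(\ref{o5}) become
\begin{equation}\label{lim}
\Theta_L'=1+2(\eta_L-\tilde\eta_L),\qquad\eta_L'=\tfrac\eps2\sin\Theta_L,\qquad\int_0^{2\pi}\eta_L\Theta_L'\,dt=0 .
\end{equation}
To solve them, consider
$$-\varphi''=2\eps\sin t\,\cos\varphi,\qquad\varphi(0)=\varphi(\pi)=0 .$$
The constants $0$ and $\pi/2$ are a subsolution and a supersolution, and between them the right side is nonincreasing in $\varphi$. So there is a unique solution with values in $[0,\pi/2]$. It is concave, symmetric about $\pi/2$, and increasing in $\eps$. Its odd periodic extension satisfies $\tilde\varphi=-\varphi$. Put $\Theta_L=t-\varphi$, and define $\eta_L$ by the last two equations of (\ref{lim}). The difference of the two sides of the first equation then has zero derivative and zero mean, so it vanishes.

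We claim that $\Theta_L'>0$. Since $|\varphi'|\le\varphi'(0)$, and $\varphi'(0)$ increases with $\eps$, it suffices to show that $\varphi'(0)<1$ when $\eps=5/8$. In that case $\frac45\sin t$ is a subsolution, because $\frac45\le\frac54\cos\frac45$. Hence
$$\varphi'(0)=\frac54\int_0^{\pi/2}\sin t\cos\varphi\,dt\le\frac54\Big(1-\frac13\Big(\frac45\Big)^2+\frac1{45}\Big(\frac45\Big)^4\Big)<1 .$$

\step2{The orbit for small $r$ and $p$.}
Put $\xi_*=\omega Y'$. Regard (\ref{o3})--(\ref{o5}) as equations for $(\omega,\vartheta,\eta_*)\in\RR\times H^8_{odd}\times H^8_{even}$, with parameters $p$ and $Y\in H^8_{even}$. They take values in $H^7_{even}\times H^7_{odd}\times\RR$. Their linearization at the limiting orbit is a compact perturbation of the isomorphism
$$(\omega_1,\vartheta_1,\eta_1)\mapsto(\omega_1+\vartheta_1',\ \eta_1',\ \bar\eta_1).$$
An element of its kernel satisfies $\omega_1\Theta_L'+\vartheta_1'=2(\eta_1-\tilde\eta_1)$. Averaging gives $\omega_1=0$, and then $\tilde\vartheta_1=-\vartheta_1$. Using $\eta_1'=\frac\eps2\vartheta_1\cos\Theta_L$, we obtain
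$$\vartheta_1''=2\eps\,(\sin t\sin\varphi)\,\vartheta_1 .$$
The coefficient is nonnegative, so $\vartheta_1=0$. Then $\eta_1$ is constant, and it vanishes by the linearization of (\ref{o5}). The Implicit Function Theorem thus determines $(\omega,\vartheta,\eta_*)$ as a smooth function of small $(p,Y)$.

The remaining equation (\ref{o2}) has the form
$$(2K-\omega^2\partial_t^2)Y=-K(3Y^2+Y^3)+G,\qquad\|G\|\le C .$$
For large $K$, Schauder's theorem gives a solution with $\|Y\|\le C/K$. We obtain a staggered orbit for which $(\omega,\Theta,\eta_*)-(1,\Theta_L,\eta_L)=o(1)$ in $\RR\times H^8\times H^8$.

\step3{The calibration.}
We now define $a_n+ib_n=e^{it_n}+e^{it_{n+1}}$, using the clocks of this orbit. Then $a_0^2+b_0^2$ is comparable to $\delta_0^2$. For a small constant $\alpha>0$, let
$$S=S_{\xi_*,\eta_*}+\alpha\,[a_0b_0].$$
This density matches the orbit, since $a_0b_0$ vanishes to second order on $\gamma$. Put
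$$k_n=\DD_{t_n}(a_0b_0)/\Theta_L'(t_n),\qquad \eta_n^L=\eta_L(t_n)+\alpha k_n,$$
and
$$W_L=\eps\,(1-\cos\Theta_L(t_0))-2\eta_0^L-(\eta_0^L-\eta_1^L)^2 .$$
Define $R$ by $W[S]=\frac K2v_0^2+W_L+R$. It is even, and it involves finitely many variables. With $F=F(t_0)$ we have
$$\tfrac K2(f_0^2-1)^2=\tfrac K2v_0^2+K(F^2-1)v_0+\tfrac K2(F^2-1)^2,$$
and $\|K(F^2-1)\|\le C$. By Step~2, $R$ therefore satisfies (\ref{T1}) and (\ref{T2}) with $M_0=o(1)$ and $M_1,M_2\le C$.

\step4{Positivity of $W_L$.}
First let $\alpha=0$. Since $\Theta_L$ is a diffeomorphism of $[0,\pi]$, (\ref{lim}) shows that $\eta_L(t)=-g(\cos t)$, where
$$g'(\cos t)=\frac{\eps\sin\Theta_L(t)}{2\sin t}\in[c,C].$$
With $x_n=\cos t_n$, consider the Kantorovich duality gap
$$Q_0:=2\int_{-x_1}^{x_0}g'(x)\big(g(x_1)-g(-x)\big)\,dx\ \ge\ c^2(x_0+x_1)^2=c^2a_0^2 .$$
It differs from $2g(x_0)g(x_1)=2\eta_L(t_0)\eta_L(t_1)$ by the sum of a function of $t_0$ and a function of $t_1$. Hence $W_L\simeq Q_0+E(t_0)$ for some function $E$. Now $Q_0$ vanishes to second order on $\gamma$, and there (\ref{lim}) gives
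$$\DD_{t_0}W_L=\eps\,\Theta_L'\sin\Theta_L-2\eta_L'\,\big(1+2\eta_L-2\tilde\eta_L\big)=0 .$$
So $E$ is a constant.

For $\alpha>0$ we must add, up to $\simeq$, the terms
$$-2\alpha k_0\big(1+2\eta_L(t_0)-\eta_L(t_1)-\eta_L(t_{-1})\big)-\alpha^2(k_0-k_1)^2 .$$
Since $\eta_L(t_{\pm1})-\eta_L(t_0+\pi)=g(-x_0)-g(x_{\pm1})$, the factor multiplying $-2\alpha k_0$ equals $\Theta_L'(t_0)+O(|a_0|+|a_{-1}|)$. Moreover,
$$k_0\Theta_L'(t_0)\simeq a_0^2-b_0^2,\qquad|k_0|\le C(|\delta_0|+|\delta_{-1}|).$$
Thus $W_L\simeq E+Q_L$, where $Q_L$ vanishes to second order on $\gamma$, and
$$\av{Q_L}\ge\av{c^2a_0^2+2\alpha(b_0^2-a_0^2)}-C\alpha\av{a_0^2}^{1/2}\av{\delta_0^2}^{1/2}-C\alpha^2\av{\delta_0^2}.$$
We fix $\alpha$ so small that the right side is at least $c_1\av{\delta_0^2}$, with $c_1>0$.

By Lemma~\ref{criterion}(a) it follows that $\DD R=0$ on $\gamma$. Lemma~\ref{taylor} gives
$$\av{W[S]}-\av{W[S]}_{U_*}\ge\big(\tfrac K2-C\big)\av{v_0^2}+\big(\tfrac{c_1}2-o(1)\big)\av{\delta_0^2},$$
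and Lemma~\ref{criterion}(b) completes the proof. \QED

\noindent{\it Proof of Proposition~\ref{fail}:}\
Let $U$ be any periodic configuration without zeros for which $N=1$ and $s=q$. Its gauge invariant quantities have period two in $n$. Hence $\Sigma=\frac12(\theta_0+\theta_1)$ satisfies $\dot\Sigma=1+\beta$, where $\beta=\frac12(\dot\chi_0+\dot\chi_1)-1$.

Put $g=1-|\cos\Sigma|$. Then $\frac12(\cos\theta_0+\cos\theta_1)\le1-g$, and
$$\tfrac K2(1-f^2)^2+\eps gf^2\ge\eps g-\tfrac12\eps r\qquad\mbox{for all }f .$$
Averaging over two layers and over $\tau$, we get $K\EE(U)\ge\av{p^{-2}\beta^2+\eps g}-\frac12\eps r$.

The function $g-1+2/\pi$ has a $\pi$-periodic primitive in $\Sigma$. So $\av{(g-1+2/\pi)\dot\Sigma}=0$, and $\av g\ge1-2/\pi-\av{|\beta|}$. Consequently
$$K\EE(U)\ge\eps\Big(1-\frac2\pi-\frac r2-\frac{\eps p^2}4\Big)\ge0.355\,\eps .$$

Now take $f_n=1$ and $\chi_n=\tau$ for all $n$, and $\phi_n=(\frac32-n)\tau$ for $n=0,1,2,3$, repeated with period four. Three gaps out of four have $\theta_n=0$, and the fourth has $\theta_n=4\tau$. For this periodic configuration $K\EE=\frac54+\frac\eps4$, which is less than $0.355\,\eps$ when $\eps\ge12$. \QED

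\section{Finite samples and prescribed flux}

Let $\GG_{\ell,N}$ be the energy (\ref{G}) of the sample $[0,\ell]\times[0,Np]$, with planes $n=0,\dots,N$, and with no boundary conditions imposed. Minimizers exist; see \cite{ABB1}.

\begin{cor}\label{finite}
Suppose that crystallization holds. There exists $C=C(r,\kappa,p,H)$ such that, for all $\ell\ge1$ and $N\ge2$, every minimizer $U$ of $\GG_{\ell,N}$ satisfies
$$\big|\GG_{\ell,N}(U)-\EE(U_*)\,\ell Np\big|+\sum_{n=1}^{N-1}\int_0^\ell d_n^2\,dx\le C(\ell+N).$$
\end{cor}

\Pf Restricting $U_*$ to the sample gives $\GG_{\ell,N}(U)\le\EE(U_*)\ell Np+C(\ell+N)$.

For the lower bound we use the variables $(\psi_n,\chi_n)$ of section~3. By truncation, $|\psi_n|\le1$. Extend $\psi_n$ linearly to $[\ell,\ell+1]$ so that $\psi_n(\ell+1)=\psi_n(0)$. Extend $\chi_n$ linearly, with slope at most $2\pi$ in absolute value, so that $\chi_n(\ell+1)-\chi_n(0)\in2\pi\ZZ$. Add one more gap, with $\chi_{N+1}=0$, and identify plane $N+1$ with plane $0$.

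The result is a periodic configuration, with a cell of area $(\ell+1)(N+1)p$. Its energy per cell is at most $\GG_{\ell,N}(U)+C(\ell+N)$. Now apply (\ref{cryst}). \QED

\begin{cor}\label{flux}
Let $r\le1$, $p\le p_0$ and $\eps\le\eps_0(p_0)$. Among all periodic configurations whose mean field equals $H$, the minimizer of $\EE$ is unique up to gauge and translation. It is a staggered lattice with $N=1$, $s=q=\pi/Hp$ and flux $2\pi$.
\end{cor}

\Pf Theorem~\ref{main}(b) applies at every field $H'\in[H,2H]$, and provides a lattice with mean field $B(H')\in(\frac12H',H')$.

The function $B$ is continuous. Indeed, let $H_j\to H'$. By the bounds in Proposition~\ref{orbit}, a subsequence of the corresponding orbits converges in $C^1$. The limiting configuration minimizes the energy at the field $H'$, as one sees by testing against each fixed competitor. By uniqueness it has mean field $B(H')$.

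Hence $B(H')=H$ for some $H'$. On configurations with mean field $H$, the energies per unit area at the fields $H'$ and $H$ differ by the constant $\kappa^{-2}(H'-H)^2$. The result follows from crystallization at $H'$. \QED

\section{Conclusions}

For bounded layer spacing and $H\ge\eps_0^{-1/2}\kappa\sqrt r/p$, the bulk phase diagram of the model consists of exactly two phases: the staggered lattice when $\mu>0$, and the normal state when $\mu\le0$. The field scale $\kappa\sqrt r/p$ cannot be improved.

The difference between the periodic result of \cite{ABB} and the finite-width result of \cite{ABB1} comes from the order of limits, as the heuristic discussion in \cite[section~8]{ABB} suggests. Vortex planes have $J_{n+1}\approx J_n$, whereas $J_{n+1}-J_n$ is bounded away from zero for the lattice. By Corollary~\ref{finite}, at fixed $r$ they can occupy at most an area of the order of the perimeter of the sample.

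The exact threshold remains open. In the London regime we have proved crystallization for $\eps\le5/8$ and disproved it at $\eps=12$, while the computations of \cite{Ko} place the transition near $1.13$. The argument of section~7 requires the phase difference $\Theta$ to be monotone, and we have no substitute when it is not. We have also not computed $\eps_0$ in Theorem~\ref{main}, nor its dependence on $p_0$.

\begin{thebibliography}{99}

\bibitem{ABB} S. Alama, A.J. Berlinsky \& L. Bronsard, {\it Periodic vortex lattices for the Lawrence--Doniach model of layered superconductors in a parallel field}, Commun. Contemp. Math. {\bf 3} (2001), 457--494; arXiv:math/0010111.

\bibitem{ABB1} S. Alama, A.J. Berlinsky \& L. Bronsard, {\it Minimizers of the Lawrence--Doniach energy in the small-coupling limit: finite width samples in a parallel field}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 19} (2002), 281--312.

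\bibitem{ABS} S. Alama, L. Bronsard \& E. Sandier, {\it On the Lawrence--Doniach model of superconductivity: magnetic fields parallel to the axes}, J. Eur. Math. Soc. {\bf 14} (2012), 1825--1857.

\bibitem{ABS2} S. Alama, L. Bronsard \& E. Sandier, {\it Minimizers of the Lawrence--Doniach functional with oblique magnetic fields}, arXiv:1009.1600.

\bibitem{Be} P. Bernard, {\it Smooth critical sub-solutions of the Hamilton--Jacobi equation}, Math. Res. Lett. {\bf 14} (2007), 503--511.

\bibitem{BC} L. Bulaevski\u\i\ \& J.R. Clem, {\it Vortex lattice of highly anisotropic layered superconductors in strong, parallel magnetic fields}, Phys. Rev. B {\bf 44} (1991), 10234.

\bibitem{FS} A. Fathi \& A. Siconolfi, {\it Existence of $C^1$ critical subsolutions of the Hamilton--Jacobi equation}, Invent. Math. {\bf 155} (2004), 363--388.

\bibitem{KLB} R.A. Klemm, A. Luther \& M.R. Beasley, {\it Theory of the upper critical field in layered superconductors}, Phys. Rev. B {\bf 12} (1975), 877.

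\bibitem{Ko} A.E. Koshelev, {\it Ground states of the Josephson vortex lattice in layered superconductors}, arXiv:cond-mat/0602341.

\bibitem{KD} A.E. Koshelev \& M.J.W. Dodgson, {\it Josephson vortex lattice in layered superconductors}, J. Exp. Theor. Phys. {\bf 117} (2013), 449; arXiv:1304.6735.

\bibitem{Ku} S.V. Kuplevakhsky, {\it Exact solution of the Lawrence--Doniach model in parallel magnetic fields}, arXiv:cond-mat/9901218.

\bibitem{LD} W.E. Lawrence \& S. Doniach, {\it Theory of layer structure superconductors}, Proc. 12th Int. Conf. on Low Temperature Physics (1971), 361--362.

\bibitem{MS} C.B. Muratov \& T.M. Simon, {\it Rigidity of the Abrikosov lattice}, arXiv:2612.10083.

\bibitem{Th} S. Theodorakis, {\it Theory of vortices in weakly-Josephson-coupled layered superconductors}, Phys. Rev. B {\bf 42} (1990), 10172--10177.

\bibitem{V} C. Villani, {\it Topics in Optimal Transportation}, Amer. Math. Soc., 2003.

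\end{thebibliography}
\end{document}
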